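\documentclass{article}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\OSP}{\mathrm{OSP}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\otp}{\mathrm{otp}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\df}{\mathrm{df}}
\newcommand{\eee}{\preceq_{\mathrm{end}}}
\newcommand{\GBD}{\mathrm{GB}+\Delta^1_1\textnormal{-Comprehension}}
\newcommand{\GBW}{\mathrm{GBC}+\textnormal{``$\mathrm{Ord}$ is weakly compact''}}

\title{Power-like end-extensions of models of set theory}
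\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Keisler and Morley, every countable model of $\ZFC$ has an $\aleph_1$-like elementary end-extension. It is shown that every completion of $\ZFC$ has a countable model with no $\aleph_2$-like elementary end-extension, and the obstruction is identified: for regular $\kappa>\aleph_1$, every $\kappa$-like model of $\ZFC$ with only countably many natural numbers expands to a model of $\GBD$.

Under Jensen's principle $\square_\mu$ there is no other obstruction at $\mu^+$: for uncountable $\mu$, a countable model of $\ZFC$ then has a $\mu^+$-like elementary end-extension iff it has an elementary end-extension that expands to $\GBD$. The combinatorial hypothesis is exactly the right one, since $\square_\mu$ is equivalent to the statement that every countable transitive model of Kelley-Morse set theory has a $\mu^+$-like elementary end-extension of its sets. The negative results rest on an extension of the Montague-Vaught reflection theorem to non-standard models.
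\end{abstract}

\section{Introduction}

In \cite{MS61} MacDowell and Specker proved that every model of $\mathrm{PA}$ has a proper elementary end-extension. By iteration, every countable model of $\mathrm{PA}$ has a $\kappa$-like elementary end-extension for each uncountable $\kappa$. Keisler and Morley carried the first of these facts over to models of set theory of cofinality $\omega$ \cite{KM68}. Their theorem can be iterated $\omega_1$ times, which gives $\aleph_1$-like extensions, but at that point its hypothesis is lost. One can go further by Gaifman's method of iterated ultrapowers \cite{Gai76}, developed for set theory in \cite{Ena04} and \cite{Gor20}. It provides $\kappa$-like elementary end-extensions, for all uncountable $\kappa$, of the countable models that expand to $\GBW$. Such models have $n$-Mahlo cardinals for every standard $n$.

This paper takes up the question for arbitrary countable models of $\ZFC$: which of them have $\kappa$-like elementary end-extensions?

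We first fix some terminology. For $a\in\M$, let $\|a\|$ be the cardinality of $\{x\in\M\mid\M\models x\in a\}$. A model $\M$ is {\em $\kappa$-like} if it has cardinality $\kappa$ and $\|a\|<\kappa$ for all $a\in\M$. The cofinality of its ordinals is denoted $\cf(\M)$, and its substructure of elements of rank below $\alpha$ is denoted $\M_\alpha$. We say that $\M$ has {\em piecewise coded truth} if for each ordinal $\alpha$ of $\M$ there is $s\in\M$, such that for all standard formulae $\phi(x)$ and all $m\in\M_\alpha$,
\[
\M\models\phi(m)\ \Leftrightarrow\ \M\models\langle\phi,m\rangle\in s.
\]

By the argument of Montague and Vaught \cite{MV59}, a well-founded model $\N\models\ZFC$ of uncountable cofinality has unboundedly many $d$ with $\N_d\prec\N$. Theorem \ref{MV} extends this to all models with $\cf(\N)>\|\omega^\N\|^+$. It follows that the Keisler-Morley theorem is sharp: every completion of $\ZFC$ has a countable model which has a $\kappa$-like elementary end-extension only when $\cf(\kappa)\leq\omega_1$ (Theorem \ref{sharp}). The minimal transitive model, if it exists, is another example. The closest earlier result known to us is Theorem 2.1 of \cite{Kau83}, by which a well-founded model of uncountable cofinality with a topless $\Sigma_3$-elementary end-extension has hyperinaccessible cardinals.

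Theorem \ref{main} is the main characterization. Let $\mu$ be uncountable and assume $\square_\mu$. Then a countable $\M\models\ZFC$ has a $\mu^+$-like elementary end-extension iff some elementary end-extension of $\M$ expands to $\GBD$. If $\M$ is $\omega$-non-standard, this happens iff $\M$ has piecewise coded truth. The forward implications need no hypothesis beyond $\ZFC$, and in $L$ the characterization holds at every regular $\kappa>\aleph_1$ that is not Mahlo.

Theorem \ref{square} shows that this characterization is in turn {\em equivalent} to $\square_\mu$. The situation is different if one prescribes only the first-order theory of a $\kappa$-like model, as in \cite{Ena01} (see also the survey \cite{Ena26}). By Chang's two-cardinal theorem, the continuum hypothesis gives every completion of $\ZFC$ an $\aleph_2$-like model. At successors of singular strong limit cardinals, first-order transfer is equivalent to a weak form of square \cite{She89}, and it does not imply $\square_\mu$ \cite{BM86}.

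Two cases are not fully settled here: regular cardinals with neither a square sequence nor the tree property, and $\omega$-standard models at singular cardinals of cofinality above $\omega_1$. For these we obtain necessary conditions and sufficient conditions, but no characterization.

\section{Motivation}

The geometric technique of \cite{Gor20} draws its strength from a functor that turns linear orders into chains of elementary end-extensions. That functor needs $\Ord$ to be weakly compact. It is natural to ask how much of this hypothesis is due to the method, and how much is forced by the mere existence of a long chain.

A chain longer than $\omega_1$ passes through a proper rank-initial substructure of uncountable cofinality. If the ambient model has only countably many natural numbers, then its walks on ordinals converge to this substructure, and so detect a club that is cofinal in it. By choosing the clubs suitably, we find that the truth predicate of the substructure is coded, and then its iterates too. This is the subject of Section \ref{cuts}.

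In the other direction, the difficulty is to keep the union of a chain end-extendable. Iterated truth predicates supply enough saturation to build, along the chain, the type of a future end-extension. Such a type can be maintained only for a number of steps specified in advance. A square sequence says which type to work on at each stage, and for how long. This is the subject of Section \ref{chains}. The use of squares to pass limit stages of an elementary chain goes back to the proof of the gap-one theorem in \cite{Jen72}.

\section{Basic model theory and class theory}

Our meta-theory is $\ZFC$, and we mostly follow the notation of \cite{Gor20}. A substructure is {\em rank-initial} if it is downwards closed in rank. We write $\M\eee\N$ if $\N$ is an elementary end-extension of $\M$, allowing $\M=\N$; then $\M$ is rank-initial in $\N$. The set of standard ordinals of $\M$ is denoted $\OSP(\M)$. A non-empty bounded initial segment of $\Ord^\M$ is {\em topless} if it has no least upper bound. If $\M$ is non-standard, then $\OSP(\M)$ is topless. A $\kappa$-like model has cofinality $\cf(\kappa)$.

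$\ZFC(\Lc)$ is $\ZFC$ with its schemata extended to the language $\Lc$. $\mathrm{GB}$ is G\"odel-Bernays class theory with Choice for sets. {\em $\Delta^1_1$-Comprehension} is the schema
\[
\forall x.\big(\exists X.\phi(x,X)\leftrightarrow\forall X.\psi(x,X)\big)\rightarrow\exists Y.\forall x.\big(x\in Y\leftrightarrow\exists X.\phi(x,X)\big),
\]
where $\phi,\psi$ may have parameters but have no class quantifiers. A subset $X\subseteq\M$ is {\em piecewise coded} if each $X\cap\M_\alpha$ is the set of members of an element of $\M$.

\begin{thm}[\cite{KM68}]\label{KM}
\begin{enumerate}[{\normalfont (a)}]
\item Every model of $\ZFC$ of cofinality $\omega$ has elementary end-extensions of arbitrarily large cardinality.
\item For countable $\Lc$, every countable model of $\ZFC(\Lc)$ has an $\aleph_1$-like elementary end-extension.
\end{enumerate}
\end{thm}

A model as in (b) also has a countable {\em non-standard} elementary end-extension. Indeed, its elementary end-extensions are axiomatized by a sentence of $\Lc_{\omega_1\omega}$. If they were all well-founded, their heights would be bounded below $\omega_1$, by the undefinability of well-order \cite{Kei71}.

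The next lemma is folklore.

\begin{lemma}\label{classes}
Let $\kappa$ be regular and uncountable, and let $\N\models\ZFC$ be $\kappa$-like. Any expansion of $\N$ by piecewise coded predicates satisfies $\ZFC$ in the expanded language, and all its definable classes are piecewise coded.
\end{lemma}
\begin{proof}
Collection holds for every relation, by regularity of $\kappa$. By induction on $\phi$, the set of tuples from $\N_\alpha$ satisfying $\phi$ is coded in $\N$, for each $\alpha$. In the quantifier step, Collection bounds the witnesses.
\end{proof}

The following is an application of the back-and-forth method of \cite{Fri73}. Its analogue for arithmetic is well known.

\begin{prop}\label{recsat}
If $\M\models\ZFC$ is countable and $\omega$-non-standard, and has piecewise coded truth, then it has a recursively saturated elementary end-extension.
\end{prop}
\begin{proof}
Let $\mathcal{X}$ be the countable Scott set of subsets of $\mathbb{N}$ coded in $\M$. It contains the type of each tuple of $\M$. By a theorem of Wilmers (see Chapter 15 of \cite{Kay91}), there is a countable $\mathcal{X}$-saturated $\N\equiv\M$. That is, the type of each tuple of $\N$ is in $\mathcal{X}$, and $\N$ realizes each finitely satisfiable $p(x,\vec n)$ with $p(x,\vec y)\in\mathcal{X}$. In particular, $\N$ is recursively saturated.

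Let $\vec m\mapsto\vec n$ be a finite elementary map from $\M$ to $\N$. By $\mathcal{X}$-saturation, any element of $\M$ can be added to its domain. Suppose that $n\in\N$ has rank at most that of $n_1$, and let $p(x,\vec y)$ be the type of $n,\vec n$. Then $p(x,\vec m)$ is finitely satisfiable and bounds the rank of $x$. As $\M$ codes both $p$ and the relevant piece of its truth predicate, $p(x,\vec m)$ is realized by overspill. So $n$ can be added to the image. In $\omega$ steps we obtain an elementary rank-initial embedding of $\M$ into $\N$.
\end{proof}

\section{Square sequences}

\begin{dfn}
A {\em square sequence} on a class $S$ of limit ordinals is a sequence $\langle P_t\mid t\in S\rangle$, such that for all $t\in S$:
\begin{enumerate}[(i)]
\item $P_t\subseteq S\cap t$ is closed in $t$, and is unbounded in $t$ if $\cf(t)>\omega$;
\item $P_s=P_t\cap s$ for all $s\in P_t$;
\item $\otp(P_t)<t$.
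\end{enumerate}
For regular uncountable $\kappa$, $\Sq(\kappa)$ says that some club in $\kappa$ carries a square sequence.
\end{dfn}

We use these results of Jensen (see \cite{Jen72} and \cite{Dev84}).

\begin{thm}\label{Jensen}
Let $\mu$ be an uncountable cardinal.
\begin{enumerate}[{\normalfont (a)}]
\item $\square_\mu$ holds iff some club in $\mu^+$ carries a square sequence with all order types at most $\mu$.
\item $\ZFC+V=L$ defines a square sequence on the class of singular limit ordinals.
\item If $\mu^+$ is not Mahlo in $L$, then $\square_\mu$ holds.
\end{enumerate}
\end{thm}

By (b), $\Sq(\kappa)$ holds whenever $\kappa$ is not Mahlo in $L$. To see this, take in $L$ a club of singular ordinals whose isolated points have cofinality $\omega$, and intersect each $P_t$ with it.

\begin{lemma}\label{trim}
From a square sequence on $S$ one can define a square sequence $\langle Q_t\mid t\in S\rangle$ and a function $\beta:S\rightarrow S\cup\{0\}$, such that $\otp(Q_t)\leq\beta(t)<t$, and $\beta(s)=\beta(t)$ for all $s\in Q_t$.
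\end{lemma}
\begin{proof}
If $P_t=\varnothing$, put $\beta(t)=0$. Otherwise let $\langle\pi_\xi\rangle$ enumerate $P_t$, and note that $\xi=\otp(P_{\pi_\xi})<\pi_\xi$. Put $\gamma_0=\pi_0$, and $\gamma_{k+1}=\pi_{\gamma_k}$ as long as $\gamma_k<\otp(P_t)$. This increasing sequence is finite, since otherwise its supremum $\gamma$ would satisfy $\otp(P_\gamma)=\gamma$. Let $\beta(t)$ be its last term. In either case put $Q_t=P_t\setminus(\beta(t)+1)$. For $s\in Q_t$ the same sequence is obtained from $P_s$, whence $\beta(s)=\beta(t)$ and $Q_s=Q_t\cap s$.
\end{proof}

\section{Jump hierarchies and $\Delta^1_1$-Comprehension}

We begin by working in $\ZFC(H)$, for a unary predicate $H$. For a class $H$ of triples, $H\restriction_\beta$ consists of those whose first coordinate is below $\beta$. We call $H$ a {\em jump hierarchy along} $\alpha$ if
\[
H=\{\langle\beta,\psi,y\rangle\mid\beta<\alpha\wedge\psi\in\Sigma_1\wedge(V,\in,H\restriction_\beta)\models\psi(y)\}.
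\]
Here $\psi$ has one free variable and may mention the predicate, and $\Sigma_1$-satisfaction in $V$ means satisfaction in some $V_d$. By induction on $\beta$, any two jump hierarchies agree as far as both go. For a limit ordinal $d>\alpha$, the same recursion with $V_d$ in place of $V$ defines a set $h^\alpha_d\subseteq V_d$.

Fix an ordinal $e$. In this section and the next, $d$ and $t$ range over limit ordinals above $e$ whenever such an $e$ has been fixed. For $\alpha\leq e$, let
\[
E_\alpha(t)=_\df\{d<t\mid h^\alpha_d=h^\alpha_t\cap V_d\}.
\]
If $H$ is a jump hierarchy along $\alpha$, then $d$ is {\em $\alpha$-correct} if $h^\alpha_d=H\cap V_d$.

\begin{lemma}\label{club}
The sets $E_\alpha(t)$ are closed in $t$, and they decrease continuously with $\alpha$. Moreover, $d\in E_{\beta+1}(t)$ iff $(V_d,\in,h^\beta_d)\prec_{\Sigma_1}(V_t,\in,h^\beta_t)$. If $H$ is a jump hierarchy along $\alpha$, then the $\alpha$-correct ordinals form a closed unbounded class.
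\end{lemma}
\begin{proof}
The descriptions at limits and successors are immediate from the recursion. Closure follows by induction on $\alpha$, since a union of a chain of $\Sigma_1$-elementary substructures is $\Sigma_1$-elementary. The same argument applies to $H$. If $(V_d,\in,H\cap V_d)\prec_{\Sigma_1}(V,\in,H)$, then $H\cap V_d$ satisfies the recursion for $h^\alpha_d$. So unboundedness follows from Reflection.
\end{proof}

\begin{dfn}
Let $\N\models\ZFC$, let $e\in\Ord^\N$, and let $\Omega$ be a non-empty initial segment of the ordinals below $e$, with no largest element. The language $\Lc_\Omega$ has $\in$, a constant for $e$, and a constant $\alpha$ and a predicate $H^\alpha$ for each $\alpha\in\Omega$.
\begin{itemize}
\item An {\em $\Omega$-expansion} of $\N$ is an expansion to a model of $\ZFC(\Lc_\Omega)$ in which each $H^\alpha$ is a jump hierarchy along $\alpha$. We denote it by $\N$ as well.
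\item $d$ is {\em $\Omega$-correct} if it is $\alpha$-correct for all $\alpha\in\Omega$.
\item The expansion is {\em reflective} if $\Omega$ is topless and the $\Omega$-correct ordinals are unbounded.
\end{itemize}
\end{dfn}

Every model of $\ZFC$ has a definable $\mathbb{N}$-expansion, with $e=\omega$. If the model is recursively saturated, then this expansion is reflective, by Lemma \ref{club}.

\begin{lemma}\label{normal}
Let $\N$ be an $\Omega$-expansion. For each $\phi(z,x)\in\Lc_\Omega$ there are $\beta\in\Omega$, a standard $\psi$ and a tuple $c$ of constants, such that
\[
\forall z,x.\big(\phi(z,x)\leftrightarrow\langle\beta,\psi,\langle\langle c,z\rangle,x\rangle\rangle\in H^{\beta+1}\big)
\]
holds in $\N$, and in $\N_d$ for each $(\beta+1)$-correct $d$. Hence $\N_d\prec\N$ in $\Lc_\Omega$ for each $\Omega$-correct $d$.
\end{lemma}
\begin{proof}
For a $\Sigma_1$-formula about $H^\beta$, with constants, this is the definition of $H^{\beta+1}$. So it suffices to reduce each formula to one of these, uniformly in $\N$ and in all sufficiently correct $\N_d$. We use induction on formulae. Since $H^\beta=H^\alpha\restriction_\beta$ for $\beta<\alpha$, the index can always be increased, so conjunction and existential quantification are immediate. By the first sentence, the negation of a $\Sigma_1$-formula about $H^\beta$ is a $\Sigma_1$-formula about $H^{\beta+1}$.
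\end{proof}

\begin{lemma}[$\Omega$-Overspill]\label{overspill}
Let $\N$ be reflective, and let $\phi(x,\alpha)$ be a formula in $\{\in,H\}$ with parameters. Suppose that the classes $Y_\alpha=\{x\mid(\N,H^\alpha)\models\phi(x,\alpha)\}$, for $\alpha\in\Omega$, are non-empty and decrease with $\alpha$. Then their intersection is non-empty.
\end{lemma}
\begin{proof}
Take an $\Omega$-correct $d$ above the ranks of the parameters. In $\N$, form the set of $\alpha\leq e$ such that
\[
\exists x\in V_d.\forall\beta\leq\alpha.(V_d,\in,h^\beta_d)\models\phi(x,\beta).
\]
It includes $\Omega$, since $\N_d\prec\N$. As $\Omega$ is topless, it has an element above $\Omega$. A witness $x$ for that element lies in every $Y_\beta$.
\end{proof}

The next result is a version for set theory, covering $\omega$-standard models too, of the theorem relating recursive saturation to $\Delta^1_1$-Comprehension in arithmetic \cite{BS75}, \cite{ES21}.

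\begin{thm}[Barwise-Schlipf-style]\label{BS}
\begin{enumerate}[{\normalfont (a)}]
\item If $\N$ is reflective, then with its parametrically definable classes it satisfies $\GBD$.
\item If $(\N,\A)\models\GBD$ is countable, then some countable elementary end-extension of $\N$ has a reflective expansion.
\end{enumerate}
\end{thm}
\begin{proof}
(a) $\mathrm{GB}$ holds because $\ZFC(\Lc_\Omega)$ does. By Lemma \ref{normal}, the definable classes are those of the form
\[
X_{\beta,w}=\{x\mid\langle\beta,\chi,\langle z,x\rangle\rangle\in H^{\beta+1}\},\qquad\beta\in\Omega,\quad w=\langle\chi,z\rangle\in\N.
\]
Let $\phi,\psi$ satisfy the premise of $\Delta^1_1$-Comprehension. With $\theta\equiv\phi\vee\neg\psi$ we have $\forall x.\exists X.\theta(x,X)$. Replace the class parameters by their definitions, and take an $\Omega$-correct $d$ above all set parameters. Using $h^e_d$, the model $\N$ can form the function sending $x\in V_d$ to the least $\beta$ such that $V_d\models\exists w.\theta(x,X_{\beta,w})$. Since $\N_d\prec\N$, it is total with values in $\Omega$. By toplessness, its values lie below some $\alpha\in\Omega$.

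Now $\forall x.\exists\beta<\alpha.\exists w.\theta(x,X_{\beta,w})$ can be written as an $\Lc_\Omega$-formula, using $H^\alpha$. It holds in $\N_d$, and hence in $\N$. So the required class is $\{x\mid\exists\beta<\alpha.\exists w.\phi(x,X_{\beta,w})\}$.

(b) Let $\Omega$ be the set of $\alpha\in\Ord^\N$ such that $\A$ has a jump hierarchy along $\alpha$. It is an initial segment closed under successor. The union of these hierarchies is $\Delta^1_1$ if $\Omega$ is $\Ord^\N$ or has a least upper bound: for $\beta\in\Omega$, a triple $\langle\beta,\psi,y\rangle$ is in some hierarchy along $\beta+1$ iff it is in all of them. Thus a least upper bound of $\Omega$ would belong to $\Omega$, which is impossible.

Suppose that $\Omega=\Ord^\N$, and let $H\in\A$ be the union. Take a countable non-standard elementary end-extension $(\N',H')$ of $(\N,H)$, and a non-standard ordinal $e$ in it. The restrictions of $H'$ give an $\OSP(\N')$-expansion. It is reflective, because the $e$-correct ordinals are unbounded.

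Otherwise $\Omega$ is topless. Pick $e$ above it, and suppose that no $d$ above some $a$ is $\Omega$-correct. For $d>a$, let $g(d)$ be the least $\alpha$ such that $d$ is not $\alpha$-correct. The function $g$ is total with a $\Sigma^1_1$ graph, so it is $\Delta^1_1$ and belongs to $\A$. Its image is bounded by $e$, so it is a set. By Lemma \ref{club}, this set is a cofinal subset of $\Omega$, contradicting toplessness. So the $\Omega$-expansion of $\N$ itself is reflective.
\end{proof}

\section{Rank-initial substructures of large cofinality}\label{cuts}

In the first three results of this section, $\N\models\ZFC$, and $\Sc\models\ZFC$ is a proper rank-initial substructure of $\N$ such that
\[
\cf(\Sc)>\|\omega^\N\|.\tag{$\dagger$}
\]
A set $X$ of ordinals of $\N$ is {\em cofinal in} $\Sc$ if $X\cap\Sc$ is unbounded in $\Ord^\Sc$. The first lemma uses the walks on ordinals of \cite{Tod87}, performed inside $\N$.

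\begin{lemma}\label{walk}
Let $\theta\in\Ord^\N\setminus\Sc$. Suppose that a function in $\N$ assigns a club $C_t\subseteq t$ to each limit ordinal $t\leq\theta$. Then $C_t$ is cofinal in $\Sc$ for some limit $t\notin\Sc$.
\end{lemma}
\begin{proof}
Put $C_{t+1}=\{t\}$. In $\N$, for $z<\theta$, let $t_0(z)=\theta$, and let $t_{i+1}(z)=\min(C_{t_i(z)}\setminus z)$ as long as $t_i(z)>z$. This descending sequence is finite in the sense of $\N$. By induction on $i$,
\[
z\leq z'\leq t_i(z)\ \Rightarrow\ t_i(z')=t_i(z),
\]
for all $z,z'\in\Ord^\Sc$. So the sets $K(z)=\{i\mid t_i(z)\text{ is defined and not in }\Sc\}$ increase with $z\in\Ord^\Sc$. By $(\dagger)$, they are constant from some $z_0$ on.

By $(\dagger)$ again, those $t_i(z_0)$ that lie in $\Sc$ are all below some $z_1\in\Sc$. Hence $K(z_0)=\{i\mid t_i(z_0)\geq z_1\}$ is a set of $\N$, and has a largest element $k$. Put $t=t_k(z_0)$. For every $z\geq z_0$ in $\Sc$, we have $t_k(z)=t$ and $k+1\notin K(z)$, so $\min(C_t\setminus z)\in\Sc$. Thus $C_t$ is cofinal in $\Sc$, and in particular $t$ is a limit.
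\end{proof}

\begin{lemma}\label{meet}
Let $X,Y\subseteq\Ord^\Sc$ be unbounded and piecewise coded, and closed in the sense of $\Sc$. Then $X\cap Y$ is unbounded.
\end{lemma}
\begin{proof}
Fix $x\in\Ord^\Sc$. For $z>x$, form in $\Sc$ the sequence that starts at $x$ and moves alternately to the next element of $X$ and of $Y$, for at most $\omega$ steps and as long as it stays below $z$. Its length is monotone in $z$, so by $(\dagger)$ it is eventually constant. A finite length can be increased by raising $z$, so the constant is $\omega^\N$. The supremum of the sequence is then in $X\cap Y$.
\end{proof}

\begin{thm}\label{cut}
Suppose that $\Sc$ has an $\Omega$-expansion, and that
\[
\forall a\in\Ord^\Sc.\exists b\in\Ord^\Sc.\forall\alpha\in\Omega.\text{``some ordinal strictly between $a$ and $b$ is $\alpha$-correct''}.\tag{$\ddagger$}
\]
Then the $\Omega$-correct ordinals are unbounded in $\Sc$.
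\end{thm}
\begin{proof}
We start with an observation.
\begin{quote}
$(*)$ If $\beta\in\Omega$, $t\notin\Sc$ and $E_\beta(t)$ is cofinal in $\Sc$, then $h^\beta_t\cap\Sc=H^\beta$. Consequently, $E_\beta(t)\cap\Sc$ is the class of $\beta$-correct ordinals of $\Sc$.
\end{quote}
Indeed, by Lemmata \ref{club} and \ref{meet}, unboundedly many $d\in E_\beta(t)\cap\Sc$ are $\beta$-correct, and for these $h^\beta_t\cap V_d=h^\beta_d=H^\beta\cap V_d$. Since the $E_\beta(t)$ decrease, $(*)$ reduces our task to finding $t\notin\Sc$ and $\beta\leq e$ outside $\Omega$, such that $E_\beta(t)$ is cofinal in $\Sc$.

Fix $\theta\in\Ord^\N\setminus\Sc$. Working in $\N$, we choose clubs $C_t$ for the limit ordinals $t\leq\theta$. The choice is arbitrary up to $e$. If $\cf(t)=\omega$, let $C_t$ have order type $\omega$. If $\cf(t)>\omega$, then $E_0(t)$ is unbounded, and there are three cases.
\begin{enumerate}
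\item $E_e(t)$ is unbounded in $t$. Put $C_t=E_e(t)$.
\item The least $\alpha$ with $E_\alpha(t)$ bounded is a successor $\beta+1$. For $a<d$ and $d\in E_\beta(t)\cup\{t\}$, let
\[
W(a,d)=\{\langle\psi,y\rangle\mid\psi\in\Sigma_1\wedge y\in V_a\wedge(V_d,\in,h^\beta_d)\models\psi(y)\}.
\]
This set increases continuously with $d$. If for every $a<t$ it reached the value $W(a,t)$ below $t$, then closing off in $\omega$ steps would give unboundedly many elements of $E_{\beta+1}(t)$. So pick $a$ for which it does not. Let $C_t$ be the club of those $d>a$ in $E_\beta(t)$ at which $W(a,d)$ takes a new value.
\item The least $\alpha$ with $E_\alpha(t)$ bounded is a limit. Pick a bound $a<t$ for $E_\alpha(t)$, and for $\beta<\alpha$ let $x_\beta$ be the least element of $E_\beta(t)$ above $a$. These ordinals are non-decreasing. Their supremum is $t$, for otherwise it would belong to $E_\alpha(t)$. Let $C_t$ be the closure of $\{x_\beta\mid\beta<\alpha\}$ in $t$.
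\end{enumerate}

Back in the meta-theory, Lemma \ref{walk} gives $t\notin\Sc$ with $C_t$ cofinal in $\Sc$. By $(\dagger)$, $C_t$ does not have order type $\omega^\N$, so one of the three cases applies. In case 1 we are done, with $\beta=e$.

In case 2, $a\in\Sc$ and $E_\beta(t)$ is cofinal in $\Sc$. Suppose that $\beta\in\Omega$. By $(*)$, the map $d\mapsto W(a,d)$ on $E_\beta(t)\cap\Sc$ is definable in $(\Sc,H^\beta)$. It is monotone and its values are subsets of a fixed set, so by Replacement it is eventually constant. This contradicts that $C_t$ is cofinal in $\Sc$. So $\beta\notin\Omega$, as required.

In case 3, $a\in\Sc$ and the $x_\beta$ are cofinal in $\Sc$. Take $b$ for $a$ as in $(\ddagger)$, and pick $\beta$ with $b<x_\beta\in\Sc$. Then $E_\beta(t)$ contains $x_\gamma$ for all $\gamma\geq\beta$, so it is cofinal in $\Sc$. If $\beta$ were in $\Omega$, then by $(*)$ the least $\beta$-correct ordinal above $a$ would be $x_\beta$, contrary to the choice of $b$. So again $\beta\notin\Omega$.
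\end{proof}

\begin{cor}\label{long}
Let $\N$ be an $\Omega$-expansion such that $\cf(\N)$ exceeds both $|\Omega|$ and $\|\omega^\N\|^+$. Then the $\Omega$-correct ordinals are unbounded in $\N$.
\end{cor}
\begin{proof}
Let $a$ be an ordinal above $e$. Since $\cf(\N)>|\Lc_\Omega|$, there is $b>a$ such that $\N_b$ has witnesses for all true existential $\Lc_\Omega$-statements with parameters in $\N_a$. In particular, $\N_b$ has $\alpha$-correct ordinals above each ordinal of $\N_a$, for all $\alpha\in\Omega$. Iterate this step $\|\omega^\N\|^+$ times, taking upper bounds at limits. The union is a proper rank-initial elementary substructure $\Sc$ that contains $a$ and satisfies $(\dagger)$ and $(\ddagger)$. Now apply Theorem \ref{cut}.
\end{proof}

\begin{thm}[Montague-Vaught-style]\label{MV}
Let $\N\models\ZFC$, and assume one of the following:
\begin{enumerate}[{\normalfont (a)}]
\item $\cf(\N)>\|\omega^\N\|^+$.
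\item $\cf(\N)>\|\omega^\N\|$, and $\N$ is a proper rank-initial substructure of a model of $\ZFC$.
\end{enumerate}
Then $\N_d\prec\N$ for unboundedly many $d$.
\end{thm}
\begin{proof}
Apply Corollary \ref{long} or Theorem \ref{cut}, respectively, to the $\mathbb{N}$-expansion, and then Lemma \ref{normal}. In case (b), $(\ddagger)$ holds because $\cf(\N)>\omega$.
\end{proof}

In particular, such a model is recursively saturated if it is $\omega$-non-standard, by overspill in a suitable $\N_d$.

\begin{thm}\label{necessary}
Let $\N\models\ZFC$ be $\kappa$-like, where $\kappa>\|\omega^\N\|^+$ is regular. Then $\N$ expands to a model of $\GBD$.
\end{thm}
\begin{proof}
Suppose that $\N$ is non-standard. We show by induction on $\alpha\in\OSP(\N)$ that there is a piecewise coded jump hierarchy $H^\alpha$ along $\alpha$. Lemma \ref{classes} handles the successor step. At a limit $\alpha$, it shows that the earlier hierarchies form an $\Omega$-expansion, where $e=\alpha$ and $\Omega$ is the set of ordinals below $\alpha$. Their union $H^\alpha$ agrees with $h^\alpha_d$ on $V_d$ whenever $d$ is $\Omega$-correct. So it is piecewise coded, by Corollary \ref{long}.

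Thus $\N$ has an $\OSP(\N)$-expansion, with $e$ any non-standard ordinal. By Corollary \ref{long} it is reflective, and Theorem \ref{BS}(a) applies.

Suppose instead that $\N$ is a transitive set $N$, necessarily of height $\kappa$. The classes $\mathcal{P}(N)\cap L(N)$ satisfy full Comprehension, so by Lemma \ref{classes} it suffices to see that they are piecewise coded. Let $X\subseteq N_a$ belong to $L_\xi(N)$, with $\xi$ a limit. Choose $Y\prec L_\xi(N)$ of size less than $\kappa$, such that $X,N\in Y$ and $Y\cap N=N_d$ for some $d>a$. By condensation, $X\in L_\zeta(N_d)$ for some $\zeta<\kappa$. So $X\in N$.
\end{proof}

\section{Long chains of end-extensions}\label{chains}

Throughout this section we fix a countable reflective $\Omega$-expansion $\N^0$. Types and elementarity refer to the countable language $\Lc_\Omega$. A model is {\em good} if it is an elementary end-extension of $\N^0$ in which the $\Omega$-correct ordinals are unbounded. Good models are reflective, and the union of an $\eee$-chain of good models is good.

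Since $\Omega$ is topless, there is an infinite descending sequence $e>\varepsilon_0>\varepsilon_1>\dots$ in $\N^0$. Passing to a subsequence, we may assume that $\varepsilon_{n+1}+n+1\leq\varepsilon_n$.

In a good model $\M$, we write $x\equiv_a x'$ if $x$ and $x'$ have the same type over $\M_a$. For $\alpha\in\Omega$ and a limit ordinal $a>e$, let
\[
T^\alpha_a(x)=_\df\{\langle\beta,\psi,z\rangle\in V_a\mid\langle\beta,\psi,\langle z,x\rangle\rangle\in H^\alpha\}.
\]
This is an element of $\M_{a+1}$. By Lemma \ref{normal}, $x\equiv_a x'$ iff $T^\alpha_a(x)=T^\alpha_a(x')$ for all $\alpha\in\Omega$.

\begin{lemma}\label{forth}
Let $\M$ be good, let $a>a'$ be limit ordinals above $e$, and suppose that $x\equiv_a x'$. For each $y$ there is $y'$ such that $\langle x,y\rangle\equiv_{a'}\langle x',y'\rangle$.
\end{lemma}
\begin{proof}
For $\alpha\in\Omega$, the set $T=T^\alpha_{a'}(\langle x,y\rangle)$ lies in $\M_a$. So the formula $\exists y'.T^\alpha_{a'}(\langle x,y'\rangle)=T$ transfers from $x$ to $x'$. Now apply $\Omega$-Overspill.
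\end{proof}

\begin{dfn}
A {\em frame of length} $r$ is an external sequence $v=\langle v_n\mid n\in\mathbb{N}\rangle$, such that:
\begin{enumerate}[(i)]
\item $v_0$ is a strictly increasing function on the ordinal $r$, whose values are $\Omega$-correct ordinals above $r$;
\item for $n\geq1$, $v_n$ is a well-ordering of $V_{d_n}$, where $d_n$ is $\Omega$-correct and $v_0,\dots,v_{n-1}\in V_{d_n}$.
\end{enumerate}
\end{dfn}

Being a frame is expressed by a set of formulae. A good model has frames of every length: $v_0$ exists by Lemma \ref{club} and $\Omega$-Overspill, and the other terms exist by Choice. The next lemma says that a frame can be pushed arbitrarily high without changing the lower part of its type.

\begin{lemma}\label{push}
Let $v$ be a frame of length $r$ in a good model $\M$, let $\eta+2<r$, and let $b\in\Ord^\M$. There is a frame $v'$ of length $r$ in $\M$, such that $v'\equiv_{v_0(\eta)}v$ and $v'_0(\eta+2)>b$.
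\end{lemma}
\begin{proof}
Let $c,d,d'$ be the values of $v_0$ at $\eta,\eta+1,\eta+2$. Fix $\alpha\in\Omega$ and put $T=T^\alpha_d(v_0)$. Consider the formula
\[
\sigma(z)\equiv\exists f.\big(T^\alpha_d(f)=T\wedge f(\eta+2)>z\big),
\]
whose parameters lie in $\M_{d'}$. For every $z<d'$ it holds in $\M$, as witnessed by $v_0$. Since $\M_{d'}\prec\M$, the statement $\forall z\in\Ord.\sigma(z)$ holds in $\M_{d'}$, and therefore in $\M$. As $\alpha$ was arbitrary, $\Omega$-Overspill gives $v'_0\equiv_d v_0$ with $v'_0(\eta+2)>b$.

The limit ordinals $a_n=c+\omega\cdot\varepsilon_n$ descend, and lie between $c$ and $d$. By Lemma \ref{forth}, we can successively choose $v'_n$ such that $\langle v_0,\dots,v_n\rangle\equiv_{a_n}\langle v'_0,\dots,v'_n\rangle$. Then $v'\equiv_c v$. Since $r<c$, it follows that $v'$ is a frame of length $r$.
\end{proof}

\begin{dfn}
Let $\M$ be good, with ordinals $\eta<r$. A {\em promise over $\M$ of length $r$ and index $\eta$} is a complete type $p(v)$ over $\M$, such that for each $a\in\Ord^\M$:
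\begin{enumerate}[(i)]
\item the restriction of $p$ to $\M_a$ is realized in $\M$ by a frame of length $r$;
\item $p$ contains the formula $v_0(\eta)>a$.
\end{enumerate}
\end{dfn}

Note that the index of a promise may be replaced by any larger ordinal below $r$. We now show how to make promises, and how to keep them.

\begin{lemma}\label{make}
Let $\M$ be good with $\cf(\M)=\omega$, let $v$ be a frame of length $r$ in $\M$, and let $\eta+\omega<r$. The type of $v$ over $\M_{v_0(\eta)}$ extends to a promise over $\M$ of length $r$ and index $\eta+\omega$.
\end{lemma}
\begin{proof}
Let $\langle b_k\mid k\in\mathbb{N}\rangle$ be cofinal in $\Ord^\M$, and put $v^0=v$. Given $v^k$, put $a_k=v^k_0(\eta+2k)$. By Lemma \ref{push}, choose a frame $v^{k+1}\equiv_{a_k}v^k$ with $v^{k+1}_0(\eta+2k+2)$ above $a_k$ and $b_k$. The types of $v^k$ over $\M_{a_k}$ form a chain, and the $a_k$ are cofinal. So the union of these types satisfies (i). It satisfies (ii), because $v^k_0(\eta+\omega)>a_k$.
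\end{proof}

The second half of the next proof is the method of indiscernibles from \cite{KM68}. The Erd\H{o}s-Rado theorem is applied along a descending sequence of ordinals, as in \cite{BK71}.

\begin{lemma}\label{keep}
Let $p$ be a promise over a good model $\M$, and let $\rho$ be an ordinal. Then $\M$ has a good proper elementary end-extension, of cofinality $\omega$ and cardinality $|\M|+|\rho|$, which realizes $p$ and has an increasing sequence of ordinals of length $\rho$.
\end{lemma}
\begin{proof}
Suppose that $v$ is a frame in some $\K\succ\M$, and that $A\subseteq\K_{d_k}$ for some $k$. We claim that the definable closure of $A\cup v$ is an elementary substructure of $\K$, in which the $d_n$ are cofinal. Each instance of Lemma \ref{normal} is first-order, so $\K_{d_n}\prec\K$ for all $n$. Hence a satisfiable formula with parameters from $A\cup v$ has a solution in some $V_{d_n}$, and its $v_n$-least solution there is definable. This proves the claim.

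Let $v$ realize $p$ in $\K\succ\M$. By (ii), $\M\subseteq\K_{d_1}$. Let $\M'$ be the definable closure of $\M\cup v$. Suppose that $x\in\M'$ has rank below $a\in\M$, and is the unique solution of $\phi(x,m,v)$, where $m\in\M$. By (i), let $v'$ in $\M$ realize the restriction of $p$ to some $\M_b$ containing $a$ and $m$. Then $\phi(x',m,v')$ has a solution $x'\in\M_a$. So $\phi(x',m,v)$ belongs to $p$, and $x=x'$. Thus $\M\eee\M'$.

It remains to add the long sequence. Put $a=d_1$. List the formulae with parameters from $v$ as $\phi_n(z,x_1,\dots,x_{k_n})$, with $1\leq k_n\leq n+1$. We choose sets $X_0\supseteq X_1\supseteq\dots$ of ordinals in $\M'$, such that $\M'\models|X_n|=\beth_{a+\varepsilon_n}$, and such that $\{z\in V_a\mid\phi_n(z,\vec x)\}$ is the same for all increasing tuples $\vec x$ from $X_{n+1}$. This is possible by the Erd\H{o}s-Rado theorem $\beth_{k-1}(\nu)^+\rightarrow(\nu^+)^k_\nu$, applied in $\M'$ with $k=k_n$ and $\nu=\beth_{a+\varepsilon_{n+1}}$.

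By compactness, some $\K'\succ\M'$ has an increasing sequence $\langle c_\xi\mid\xi<\rho\rangle$ lying in every $X_n$. Let $\M''$ be the definable closure of $\M\cup v\cup\{c_\xi\mid\xi<\rho\}$. By the claim, $\M'\preceq\M''$ and the $d_n$ are cofinal in $\M''$.

Suppose that $x\in\M''$ has rank below an ordinal of $\M$, and is defined from $m\in\M$, $v$ and an increasing tuple $\vec c$. The statement that $x$ is the unique solution of this definition has the form $\phi_n(\langle x,m\rangle,\vec c)$, with $\langle x,m\rangle\in V_a$. By the choice of $X_{n+1}$, it remains true when $\vec c$ is replaced by an increasing tuple from $X_{n+1}$ in $\M'$. So $x\in\M'$, and hence $x\in\M$. Thus $\M''$ is as required.
\end{proof}

\begin{thm}\label{sufficient}
If $\kappa$ is singular, or is regular and satisfies $\Sq(\kappa)$, then there is a $\kappa$-like good model.
\end{thm}
\begin{proof}
Suppose first that $\Sq(\kappa)$ holds. Let $\langle Q_y\mid y\in D\rangle$ and $\beta$ be as in Lemma \ref{trim}, on a club $D\subseteq\kappa$. Write $y^*$ for the successor of $y$ in $D$, and $o(y)$ for $\otp(Q_y)$. We construct a continuous $\eee$-chain $\langle\M^y\mid y\in D\rangle$ of good models, starting with $\N^0$, and promises $p^y$ over $\M^y$, such that:
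\begin{enumerate}[(i)]
\item $\M^{y^*}$ is a proper extension of $\M^y$, of cofinality $\omega$ and cardinality $|y|$, that realizes $p^y$;
\item $\M^{y^*}$ has an increasing sequence $\langle\eta^y_\xi\mid\xi\leq y+1\rangle$ of limit ordinals;
\item $p^y$ has length $\eta^{\beta(y)}_{\beta(y)+1}$ and index $\eta^{\beta(y)}_{o(y)}$;
\item $p^x\subseteq p^y$ for all $x\in Q_y$.
\end{enumerate}
Here $\eta^0_0=\omega$ and $\eta^0_1=\omega\cdot2$, as computed in $\N^0$. Since $o(y)\leq\beta(y)<y$, the ordinals in (iii) are available in $\M^y$.

Once $p^y$ is given, Lemma \ref{keep} yields $\M^{y^*}$; the sequence in (ii) is made to consist of limits by applying $c\mapsto\omega\cdot(1+c)$. So suppose that $\M^y$ is given. We define $p^y$ by cases, omitting the superscript $\beta(y)$, which is shared by all members of $Q_y$.
\begin{itemize}
\item $Q_y$ is unbounded in $y$. Then $\M^y=\bigcup_{x\in Q_y}\M^x$, and the $p^x$, for $x\in Q_y$, form a chain by (iv) and coherence. They all have the required length, and they have index $\eta_{o(y)}$, because $o(x)<o(y)$. Let $p^y$ be their union.
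\item $Q_y$ has a largest element $x$. Then $\cf(y)=\omega$, so $\cf(\M^y)=\omega$. By (i), some frame $v$ in $\M^y$ realizes $p^x$, and $v_0(\eta_{o(x)})$ lies above $\M^x$. Apply Lemma \ref{make} to $v$ and $\eta_{o(x)}$. It gives $p^y\supseteq p^x$, and (iii) holds because $\eta_{o(x)}+\omega\leq\eta_{o(y)}$.
\item $Q_y=\varnothing$. Again $\cf(\M^y)=\omega$. Apply Lemma \ref{make} to any frame of the required length, with $\eta=0$.
\end{itemize}
The chain is strictly increasing and its members have size less than $\kappa$, so its union is $\kappa$-like.

Now let $\kappa$ be singular, with a cofinal sequence $\langle\kappa_y\mid y<\delta\rangle$, where $\delta=\cf(\kappa)$. By Lemmata \ref{make} and \ref{keep}, there is a good $\M^0$ of cofinality $\omega$ and size $\delta$, with an increasing sequence $\langle\eta_\xi\mid\xi\leq\delta\rangle$ of limit ordinals. Run the same recursion on all $y<\delta$, with $Q_y=y$, with $p^y$ of length $\eta_\delta$ and index $\eta_y$, and with $\rho=\kappa_y$ in Lemma \ref{keep}. The three cases are now those of limits, successors and $0$. The union is $\kappa$-like.
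\end{proof}

\section{Characterizations}

We shall use the following observation twice. If $\M\eee\N$, and $\N_d\prec\N$ for unboundedly many $d$, then $\M$ has piecewise coded truth. Indeed, for $\alpha\in\M$ and such a $d>\alpha$, the satisfaction relation of $V_d$ restricted to parameters in $V_\alpha$ has rank at most $\alpha+\omega$, so it belongs to $\M$.

\begin{thm}[MacDowell-Specker-style]\label{main}
Let $\M\models\ZFC$ be countable, and let $\kappa>\aleph_1$ be a regular cardinal satisfying $\Sq(\kappa)$. The following are equivalent:
\begin{enumerate}[{\normalfont (a)}]
\item $\M$ has a $\kappa$-like elementary end-extension.
\item Some elementary end-extension of $\M$ expands to a model of $\GBD$.
\end{enumerate}
They imply the next condition, and are equivalent to it if $\M$ is $\omega$-non-standard:
\begin{enumerate}[{\normalfont (a)}]
\setcounter{enumi}{2}
\item $\M$ has piecewise coded truth.
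\end{enumerate}
Moreover, $\Sq(\kappa)$ is needed only for {\normalfont (b)} $\Rightarrow$ {\normalfont (a)}, and that implication also holds for all singular $\kappa$.
\end{thm}
\begin{proof}
(a) $\Rightarrow$ (b): An end-extension of $\M$ has only countably many natural numbers, so Theorem \ref{necessary} applies.

(b) $\Rightarrow$ (a), (c): By the L\"owenheim-Skolem theorem, we may take the model of $\GBD$ to be countable. By Theorem \ref{BS}(b), $\M$ then has a countable elementary end-extension with a reflective expansion. Now (a) follows from Theorem \ref{sufficient}, and (c) follows from Lemma \ref{normal} and the observation above.

(c) $\Rightarrow$ (b), for $\omega$-non-standard $\M$: By Proposition \ref{recsat}, $\M$ has a recursively saturated elementary end-extension. Its $\mathbb{N}$-expansion is reflective, so Theorem \ref{BS}(a) applies.
\end{proof}

Part (a) of the next theorem records what can be obtained by iterating the Keisler-Morley theorem. The other parts show that in general nothing more is true.

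\begin{thm}\label{sharp}
Let $\M\models\ZFC$ be countable, and let $\kappa$ be uncountable.
\begin{enumerate}[{\normalfont (a)}]
\item If $\cf(\kappa)\leq\omega_1$, then $\M$ has a $\kappa$-like elementary end-extension.
\item Suppose that $\M$ does not have piecewise coded truth. Then every elementary end-extension of $\M$ has cofinality at most $\omega_1$, and those of cofinality $\omega_1$ are not proper rank-initial substructures of any model of $\ZFC$. In particular, the converse of {\normalfont (a)} holds.
\item Every completion of $\ZFC$ has a countable model without piecewise coded truth.
\end{enumerate}
\end{thm}
\begin{proof}
(a) It suffices to show that if $\cf(\N)=\omega$ and $\nu\geq|\N|$, then $\N$ has a proper elementary end-extension of cofinality $\omega$ and size $\nu$, for this step can be iterated $\cf(\kappa)$ times. By Theorem \ref{KM}, take $\N\eee\K$ with $|\K|>\nu$, and an ordinal $a\notin\N$ with $|\K_a|\geq\nu$. Choose $a<d_0<d_1<\dots$ with $\K_{d_k}\prec_{\Sigma_k}\K$. Any elementary substructure of $\bigcup_k\K_{d_k}$ of size $\nu$ that includes $\N$ and the $d_k$ will do.

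(b) follows from Theorem \ref{MV} and the observation above.

(c) Given a completion $T$, consider the type saying that $x$ contains the codes of the sentences in $T$, and of no other standard sentences. If $\theta(x)$ isolated it, then $T$ would prove $\phi\leftrightarrow\exists x.(\theta(x)\wedge\ulcorner\phi\urcorner\in x)$ for all sentences $\phi$, contradicting Tarski's theorem. So some countable model of $T$ omits this type.
\end{proof}

By Tarski's theorem, (b) also applies to every pointwise definable model, such as the minimal transitive model. Parts (a) and (c) show that the bound in Theorem \ref{MV}(a) cannot be lowered to $\cf(\N)>\|\omega^\N\|$. Combining the last two theorems gives:

\begin{cor}
Let $\M\models\ZFC$ be countable and $\omega$-non-standard, and let $\kappa$ be an uncountable cardinal that is singular or is not Mahlo in $L$. Then $\M$ has a $\kappa$-like elementary end-extension iff $\cf(\kappa)\leq\omega_1$ or $\M$ has piecewise coded truth.
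\end{cor}

Next we show that the square hypothesis in Theorem \ref{main} cannot be weakened.

\begin{thm}\label{square}
Let $\kappa>\aleph_1$ be regular. The following are equivalent:
\begin{enumerate}[{\normalfont (a)}]
\item $\Sq(\kappa)$.
\item Every countable model of $\ZFC$ that expands to $\GBD$ has a $\kappa$-like elementary end-extension.
\item Every countable transitive model of $\ZFC$ that expands to Kelley-Morse set theory has a $\kappa$-like elementary end-extension.
\end{enumerate}
If $\kappa=\mu^+$, then they are also equivalent to $\square_\mu$.
\end{thm}
\begin{proof}
(a) $\Rightarrow$ (b) is part of Theorem \ref{main}, (b) $\Rightarrow$ (c) is trivial, and $\square_\mu$ implies $\Sq(\mu^+)$. So assume (c). If $\kappa$ is not Mahlo in $L$, we are done by Theorem \ref{Jensen} and the remark after it.

Otherwise, let $\lambda$ be the least inaccessible of $L$. Applying (c) to the collapse of a countable elementary substructure of $(L_\lambda,\mathcal{P}(L_\lambda)\cap L)$, we obtain a $\kappa$-like $\omega$-standard model $\N$ of $\ZFC+V=L+{}$``there is no inaccessible cardinal''. By Theorem \ref{Jensen}(b) and Lemma \ref{trim}, $\N$ defines a square sequence $\langle Q_t\rangle$ on its singular limit ordinals, with $\otp(Q_t)<\min(Q_t)$ whenever $Q_t\neq\varnothing$. We shall turn it into a square sequence on a club in $\kappa$.

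Write $\N$ as the union of a continuous, strictly increasing chain of rank-initial elementary substructures $\N^y$, for $y<\kappa$, and let $I_y=\Ord^{\N^y}$. Let $D$ be the set of limit $y<\kappa$ such that $\|b\|<y$ for all $b\in I_y$. Closing off in $\omega$ steps shows that $D$ is club in $\kappa$, and club in each $y\in D$ of uncountable cofinality. Say that $t$ {\em passes through} $y\in D$ if $Q_t$ is cofinal in $\N^y$.

{\em If $\cf(y)>\omega$, then some $t$ passes through $y$.} Apply Lemma \ref{walk} to $\N^y$, choosing $C_t$ in $\N$ as follows. If $\cf(t)=\omega$, let $C_t$ have order type $\omega$. If $t$ is a successor cardinal $\nu^+$, let $C_t=t\setminus\nu$. Every other limit $t$ is singular of uncountable cofinality, and we let $C_t=Q_t$. A club of the first kind is countable, so it is not cofinal in $\N^y$. If a club of the second kind meets $I_y$, then $t\in I_y$. So the club given by the lemma is of the third kind.

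{\em If $t$ and $t'$ pass through $y$, then $Q_t\cap I_y=Q_{t'}\cap I_y$.} Given $x\in I_y$, form in $\N$ the sequence that starts at $x$ and moves alternately to the next element of $Q_t$ and of $Q_{t'}$. All its terms of standard index exist and lie in $I_y$. Since $\N$ is $\omega$-standard, the sequence has length $\omega$ in $\N$. Its supremum $s$ belongs to both $Q_t\cup\{t\}$ and $Q_{t'}\cup\{t'\}$, so $Q_t\cap s=Q_s=Q_{t'}\cap s$. As $s>x$, the claim follows.

If nothing passes through $y$, put $P_y=\varnothing$. Otherwise put $B_y=Q_t\cap I_y$, for any $t$ passing through $y$, and $b_y=\min(B_y)$. The map $o(x)=\otp(Q_x)^\N$ is strictly increasing on $B_y$, with values below $b_y$. Since $B_y$ need not be well-ordered, we thin it out. For each $b\in\Ord^\N$, fix a well-ordering $\lhd_b$ of the predecessors of $b$ in type $\|b\|$, and define
\begin{align*}
R_y&=\{x\in B_y\mid\forall x'\in B_y.(x<x'\rightarrow o(x)\lhd_{b_y}o(x'))\},\\
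P_y&=\{z\in D\cap y\mid R_y\text{ is cofinal in }\N^z\}.
\end{align*}
In any final segment of $B_y$, the element with $\lhd_{b_y}$-least value under $o$ belongs to $R_y$. So $R_y$ is cofinal in $\N^y$. It follows that $P_y$ is closed in $y$, and unbounded if $\cf(y)>\omega$. Moreover, $o$ embeds $R_y$ into $\lhd_{b_y}$, whence
\[
\otp(P_y)\leq\otp(R_y)\leq\|b_y\|<y.
\]

For coherence, let $z\in P_y$. Any $t$ passing through $y$ passes through $z$, so $B_z=B_y\cap I_z$ and $b_z=b_y$. Clearly $R_y\cap I_z\subseteq R_z$. Conversely, let $x\in R_z$, and pick $x'\in R_y\cap I_z$ above $x$. Then $o(x)\lhd_{b_y}o(x')\lhd_{b_y}o(x'')$ for all $x''\in B_y\setminus I_z$, so $x\in R_y$. Thus $R_z=R_y\cap I_z$, and $P_z=P_y\cap z$.

This proves $\Sq(\kappa)$. If $\kappa=\mu^+$, then all order types are at most $\mu$, so $\square_\mu$ holds by Theorem \ref{Jensen}(a).
\end{proof}

\begin{cor}
Let $\kappa>\aleph_1$ be regular. Then $\ZFC$ has a $\kappa$-like $\omega$-standard model iff $\GBD$ has an $\omega$-standard model.
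\end{cor}
\begin{proof}
The forward direction is Theorem \ref{necessary}. For the converse, if $\Sq(\kappa)$ holds, apply Theorem \ref{main} to a countable elementary substructure. If it fails, then $\kappa$ is inaccessible in $L$, and $L_\kappa$ is as required.
\end{proof}

Finally, the weak compactness of $\Ord$ reappears at cardinals with the tree property. The following is essentially the argument for Theorem A of \cite{Ena01}, combined with the Gaifman functor.

\begin{prop}
Let $\kappa>\aleph_1$ be regular with the tree property, and let $\M\models\ZFC$ be countable. Then $\M$ has a $\kappa$-like elementary end-extension iff some elementary end-extension of $\M$ expands to $\GBW$.
\end{prop}
\begin{proof}
A $\kappa$-like model with all its piecewise coded classes satisfies $\mathrm{GB}$, by Lemma \ref{classes}. A class tree of height $\Ord$ with set-sized levels becomes a $\kappa$-tree when restricted to a cofinal $\kappa$-sequence of levels. So it has a cofinal branch, and any such branch is piecewise coded. Applied to the tree of choice functions on the $V_\alpha$, this also gives Global Choice. Conversely, pass to a countable model of the class theory, and apply the Gaifman functor of \S 8 of \cite{Gor20} to the linear order $\kappa$.
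\end{proof}

So the countable models with $\aleph_2$-like elementary end-extensions are described by $\GBD$ if $\square_{\omega_1}$ holds, and by $\GBW$ if $\aleph_2$ has the tree property.

\end{document}
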